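\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\floatname{algorithm}{Mechanism}

\newcommand{\xhdr}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\Rev}{\mathtt{Rev}}
\newcommand{\ALG}{\mathtt{CappedGreedy}}

\title{A Short Proof for Dynamic Pricing with Limited Supply}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller with $k$ identical items posts prices to $n$ agents, one at a time. The agents' values are independent draws from an unknown distribution on $[0,1]$. Babaioff, Dughmi, Kleinberg and Slivkins proved that the seller can come within $O((k\log n)^{2/3})$ of the revenue of the best fixed price, and, if the distribution is regular, of the optimal offline auction.

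We give a one-page proof of the fixed-price guarantee with the stronger bound $3k^{2/3}$, which has no logarithm and does not depend on $n$. The pricing strategy credits each price with about $k^{1/3}$ fictitious sales and then acts greedily. Its analysis consists of a deterministic counting argument and a maximal inequality applied to a single price. We also include short proofs of the extension to the offline benchmark and of the matching lower bound.
\end{abstract}

\section{Introduction}\label{sec:intro}

A ferry company has $k$ seats on a new route and expects $n$ travelers to ask about them. It quotes a fare to each traveler and sees only whether the quote is accepted. Trying out fares is costly in two ways: a high fare wastes a customer, and a low fare wastes a seat. How much revenue must the company give up because it does not know the demand?

Babaioff, Dughmi, Kleinberg and Slivkins~\cite{BDKS} showed that the answer is $k^{2/3}$, up to factors logarithmic in $n$. This paper gives a simpler proof of their theorem, which also removes those factors.

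\xhdr{The model.}
There are $n$ agents and $k\le n$ items, and the seller knows both numbers. The values $v_1,\dots,v_n$ are drawn independently from a \emph{demand distribution} $F$ on $[0,1]$. In round $t$, provided that an item remains, the seller offers a price $p_t$. Agent $t$ buys one item at this price if $v_t\ge p_t$, and the seller observes only this decision. A \emph{pricing strategy} is a rule for choosing $p_t$ from past observations. It is \emph{detail-free} if it does not depend on $F$.

There are two benchmarks, both of which may use $F$. The \emph{fixed-price benchmark} is the best expected revenue obtainable by offering one price until the items or the agents run out. The \emph{offline benchmark} is the expected revenue of the optimal auction~\cite{Myerson} for $k$ items and $n$ agents.

\xhdr{High-level discussion.}
Following~\cite{BDKS}, we give each price an \emph{index}, an optimistic estimate of what this price would earn over the whole horizon, and offer the price with the largest index. In~\cite{BDKS} the optimism comes from a confidence radius tailored to small sales rates. The analysis there shows that all estimates are accurate, bounds the number of times each bad price is offered, and sums over prices according to how bad they are. Two further martingale bounds then convert expected sales into realized sales, so that the supply constraint can be handled.

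We obtain optimism by adding a constant to each price's count of sales. The index is then at most a \emph{linear} function of the money that the price has already collected, divided by the number of times it was offered. Hence a price can keep a high index only by earning revenue. Adding this up over prices shows that, on every sample path, total revenue is at least the lowest index ever chosen, less the value of the fictitious sales. This step involves no probability, so it does not matter whether the estimates are accurate. It remains to show that \emph{one} good price keeps a high index, and this is a standard ruin estimate for a random walk.

\xhdr{Contributions.}
The first theorem is the main result of~\cite{BDKS}, with $3k^{2/3}$ in place of $O((k\log n)^{2/3})$.

\begin{theorem}\label{thm:main}
There is a deterministic detail-free pricing strategy whose expected revenue, for all $k\le n$ and every regular demand distribution, falls short of the offline benchmark by at most $3k^{2/3}$.
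\end{theorem}

The second is the corresponding improvement of their result for arbitrary distributions.

\begin{theorem}\label{thm:fixed}
For all $k\le n$ and every demand distribution, the expected revenue of the same strategy falls short of the fixed-price benchmark by at most $3k^{2/3}$. For all $k\le n$, this is optimal up to a constant factor and an additive constant.
\end{theorem}

Since these bounds are free of $n$, they remain meaningful when $k$ is tiny compared to $n$. For that regime, \cite{BDKS} designs a second mechanism, which loses $O(k^{3/4}\,\mathrm{polylog}\,k)$ under a monotone hazard rate. Theorem~\ref{thm:main} subsumes that result too. We do not address the bounds of order $\sqrt{k}$ in~\cite{BDKS}, whose constants depend on $F$.

\section{Related Work}

\xhdr{Dynamic pricing.}
Kleinberg and Leighton~\cite{KL} identified the exponent $2/3$ for unlimited supply ($k=n$). In that case the logarithms can be removed by running the bandit algorithm of Audibert and Bubeck~\cite{AB} on a grid of prices. Besbes and Zeevi~\cite{BZ} and Wang, Deng and Ye~\cite{WDY} treat supply proportional to $n$, under smoothness assumptions. The closest work is~\cite{BDKS}. From it we take the capped form of the index, the observation that this cap makes selling out harmless, and the device of examining the last round in which a price is offered.

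\xhdr{Bandits with knapsacks.}
The other proofs we know of a $\tilde O(k^{2/3})$ bound go through the general framework of Badanidiyuru, Kleinberg and Slivkins~\cite{BKS}; see also~\cite{AD} and the exposition in~\cite[Chapter~10]{Slivkins}. They compete with a stronger benchmark, which mixes several prices. They need a linear programming relaxation, confidence bounds for every price, and a discretization argument for mixtures, and they lose logarithmic factors. We are not aware of an earlier $O(k^{2/3})$ bound that holds for all $k\le n$.

\xhdr{Other work.}
The ingredients of our proof have precedents in bandits without supply constraints. Fictitious successes are a form of optimistic initialization~\cite{SB}. Simchi-Levi, Zheng and Zhu~\cite{SZZ} use an exploration bonus inversely proportional to the number of samples. Zhou, Li and Wang~\cite{ZLW} analyze the greedy rule with pseudo-counts, which is the estimator we use, for a fixed number of arms in an asymptotic regime. Their analysis also rests on minimum scores and boundary crossing. The running minimum of an index is central to Weber's proof of the Gittins theorem~\cite{Weber}, and integrating its tail to avoid a logarithm is familiar from the analysis of MOSS~\cite{AB}, \cite[Chapter~9]{LS}. Lemma~\ref{lem:ruin} below is an instance of Lundberg's ruin inequality~\cite{AA}. What we add is the observation that this estimator, combined with the cap of~\cite{BDKS}, yields a pathwise revenue bound under limited supply (Lemma~\ref{lem:count}).

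\section{Preliminaries}\label{sec:prelims}

Write $S(p)=\Pr[v_1\ge p]$ for the \emph{sales rate} at price $p$, and $R(p)=p\,S(p)$. We call $F$ \emph{regular} if it is continuous and satisfies at least one of the following:
\begin{itemize}
\item[(R1)] $R$ is concave on $[0,1]$.
\item[(R2)] The support of $F$ is an interval. In its interior, $F$ is twice differentiable, $F'>0$, and the virtual value $\varphi(p)=p-S(p)/F'(p)$ is non-decreasing.
\end{itemize}
Condition (R1) covers the definition stated in~\cite{BDKS}. Condition (R2) is Myerson's, and includes the monotone hazard rate distributions. Our results hold under either one.

The upper bound uses one probabilistic tool, \emph{Ville's inequality}~\cite{Ville}: if $M_1,\dots,M_n$ is a non-negative supermartingale with $M_1=1$, then $\Pr[\max_t M_t\ge c]\le 1/c$ for all $c>0$. (Stop the process when it first reaches $c$, and apply Markov's inequality.)

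\xhdr{Benchmarks comparison.}
We compete directly with a quantity that dominates both benchmarks. Let
\[
\nu(p)=p\cdot\min(k,\,nS(p)),\qquad \nu^*=\sup_{p\in[0,1]}\nu(p).
\]
Note that $\nu^*\le k$.

\begin{lemma}\label{lem:bench}
The fixed-price benchmark is at most $\nu^*$. If $F$ is regular, so is the offline benchmark.
\end{lemma}

The first statement is immediate: a fixed price $p$ sells at most $k$ items, and at most $nS(p)$ in expectation. The second is the standard ex ante relaxation, see~\cite{Yan,BDKS}. We prove it in Appendix~\ref{app:bench}.

\section{The main technical result: the upper bound}\label{sec:upper}

\subsection{The pricing strategy}

Let $m=\lceil k^{1/3}\rceil$ and $\mP=\{0,\frac1m,\dots,\frac{m-1}{m}\}$. For $p\in\mP$ and $1\le t\le n$, let $N_t(p)$ be the number of offers and $K_t(p)$ the number of sales made at price $p$ before round $t$. Define the estimated sales rate and the index by
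\begin{equation}\label{eq:index}
\hat S_t(p)=\frac{K_t(p)+m+1}{N_t(p)+1},
\qquad
I_t(p)=p\cdot\min\bigl(k,\;n\,\hat S_t(p)\bigr).
\end{equation}
The estimate may exceed $1$, which does no harm.

\begin{algorithm}[h]
\caption{$\ALG$}
\begin{algorithmic}[1]
\STATE In each round $t$ in which an item remains, offer a price $p_t\in\mP$ that maximizes $I_t(p)$, breaking ties by any fixed rule.
\end{algorithmic}
\end{algorithm}

Let $\Rev$ denote the realized revenue. By Lemma~\ref{lem:bench}, the following theorem implies Theorem~\ref{thm:main} and the upper bound in Theorem~\ref{thm:fixed}.

\begin{theorem}\label{thm:upper}
For every demand distribution, $\ALG$ satisfies $\E[\Rev]\ge \nu^*-3k^{2/3}$.
\end{theorem}

\subsection{Analysis of the pricing strategy}

The proof tracks one random variable,
\[
W=\min_{1\le t\le n}\;\max_{p\in\mP}\;I_t(p)\;\ge\;0 .
\]
Whenever a price is offered, its index is at least $W$. We show that the revenue is nearly $W$, and that $W$ is nearly $\nu^*$.

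\begin{lemma}\label{lem:count}
For every sequence of values, $\Rev\ge W-\frac{m^2-1}{2}$.
\end{lemma}

\begin{proof}
Every offered price satisfies $p_t\,k\ge I_t(p_t)\ge W$. So if all $k$ items are sold, then $\Rev\ge W$.

Otherwise all $n$ agents receive an offer. Let $N(p)$ and $K(p)$ be the total numbers of offers and sales at price $p$. If $t$ is the last round in which $p$ is offered, then $N_t(p)+1=N(p)$ and $K_t(p)\le K(p)$. Therefore
\[
W\le I_t(p)\le p\,n\,\frac{K(p)+m+1}{N(p)},
\qquad\text{and so}\qquad
p\,K(p)\ge \frac{N(p)}{n}\,W-(m+1)\,p .
\]
The last inequality also holds if $p$ is never offered. Sum it over $p\in\mP$, using $\sum_p p\,K(p)=\Rev$, $\sum_p N(p)=n$ and $\sum_p p=\frac{m-1}{2}$.
\end{proof}

\begin{lemma}\label{lem:ruin}
For every $q\in\mP$ and $x\in(0,1)$, we have $\Pr[\,W<(1-x)\,\nu(q)\,]\le e^{-mx}$.
\end{lemma}

\begin{proof}
Let $s=S(q)$ and
\[
M_t=\exp\Bigl(x\,\bigl[(1-x)\,s\,N_t(q)-K_t(q)\bigr]\Bigr).
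\]
Then $M_1=1$, and $M_t$ changes only when $q$ is offered. In such a round it is multiplied by a factor whose expectation, given the past, is
\[
e^{x(1-x)s}\,\bigl(1-s(1-e^{-x})\bigr)\le \exp\Bigl(s\bigl[x(1-x)-(1-e^{-x})\bigr]\Bigr)\le 1,
\]
because $e^{-x}\le 1-x+x^2$. So $(M_t)$ is a non-negative supermartingale.

If $W<(1-x)\nu(q)$, then $I_t(q)<(1-x)\nu(q)$ for some $t$. By the definitions of $I_t$ and $\nu$, this forces $\hat S_t(q)<(1-x)s$. Hence
\[
K_t(q)+m+1<(1-x)\,s\,(N_t(q)+1)\le(1-x)\,s\,N_t(q)+1,
\]
which gives $M_t>e^{mx}$. By Ville's inequality, the probability that such a $t$ exists is at most $e^{-mx}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $q$ maximize $\nu$ over $\mP$. Rounding a price down to $\mP$ lowers it by at most $1/m$ and does not lower its sales rate, so $\nu(q)\ge\nu^*-k/m$. By Lemma~\ref{lem:ruin},
\[
\E[W]\ge \nu(q)\int_0^1\Pr[\,W\ge(1-x)\nu(q)\,]\,dx
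\ge \nu(q)\int_0^1(1-e^{-mx})\,dx\ge \nu(q)-\frac km .
\]
Lemma~\ref{lem:count} now gives
\[
\E[\Rev]\ge\nu^*-\frac{2k}{m}-\frac{m^2-1}{2}.
\]
If $k>8$, then $m\ge3$, so $\frac{m^2-1}{2}\le(m-1)^2\le k^{2/3}$, and also $k/m\le k^{2/3}$. If $k\le 8$, the theorem is trivial since $\nu^*\le k\le 2k^{2/3}$.
\end{proof}

\begin{remark}
Taking $x=u/m$ in Lemma~\ref{lem:ruin} instead of integrating gives a tail bound. For every $u>0$, we have $\Rev\ge\nu^*-(2+u)k^{2/3}$ with probability at least $1-e^{-u}$. (For $u\ge m$ this is trivial.)
\end{remark}

\section{Lower Bound}\label{sec:lower}

It remains to prove the optimality statement in Theorem~\ref{thm:fixed}. Babaioff et al.\ obtain their lower bound by a reduction to that of Kleinberg and Leighton~\cite{KL}. We give a direct argument so that the paper is self-contained, and claim no new idea in it. It combines an instance in the style of~\cite{KL}, the thinning of demand from~\cite{BDKS}, and the change of measure from~\cite{ACFS}.

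\begin{theorem}\label{thm:lower}
Fix $k\le n$ and a detail-free pricing strategy, possibly randomized. For some demand distribution, its expected revenue falls short of the fixed-price benchmark by at least $\frac{1}{96}k^{2/3}-\frac14$.
\end{theorem}

\begin{proof}
Let $L=\lceil 2k^{1/3}\rceil$ and $\rho=\frac{k}{2n}\le\frac12$. Split $(\frac12,1]$ into the intervals $J_i=(\frac{i-1}{2L},\frac{i}{2L}]$, $L<i\le 2L$. Define a sales rate $S_0$ that equals $\rho$ on $(0,\frac12]$ and $\rho L/i$ on each $J_i$; the remaining probability is placed on the value $0$. Let $S_i$ agree with $S_0$, except that it equals $\rho L/(i-1)$ on $J_i$. These functions are non-increasing and left-continuous, so they define demand distributions. Write $\E_0$ and $\E_i$ for the corresponding expectations.

Let $T_i$ be the number of offers that the strategy makes in $J_i$. Fix an $i$ with $\E_0[T_i]\le n/L$, and put $a=\rho L/i$ and $b=\rho L/(i-1)\le\rho$. The sales rates $S_0$ and $S_i$ differ only on $J_i$. By the chain rule, the Kullback--Leibler divergence between the two laws of the history is
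\[
\E_0[T_i]\cdot \mathrm{KL}\bigl(\mathrm{Ber}(a)\,\|\,\mathrm{Ber}(b)\bigr)
\le\frac nL\cdot\frac{(b-a)^2}{b(1-b)}
\le\frac nL\cdot\frac{2\rho}{L^2}=\frac{k}{L^3}\le\frac18 ,
\]
where we used $b-a=b/i\le b/L$. By Pinsker's inequality their total variation distance is at most $\frac14$. Hence $\E_i[T_i]\le \frac nL+\frac n4\le\frac{3n}{4}$.

Under $S_i$, an offer outside $J_i$ earns at most $\rho/2$ in expectation. An offer in $J_i$ earns at most $\rho/2+\Delta$, where $\Delta=\frac{\rho}{2(i-1)}\ge\frac{\rho}{4L}$, with equality at the price $\frac{i}{2L}$. So the strategy earns at most $n\rho/2+\frac34 n\Delta$.

Now consider the fixed price $\frac{i}{2L}$. The number $Y$ of agents willing to pay it is binomial, with mean $\mu=nb\le k/2$ and variance at most $k/2$. The inequality $(y-c)^+\le y^2/(4c)$, with $y=Y-\mu$ and $c=k/2$, gives $\E_i[(Y-k)^+]\le\frac14$. So this price earns at least $n\rho/2+n\Delta-\frac14$. The difference between the two revenues is at least
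\[
\frac{n\Delta}{4}-\frac14\ge\frac{k}{32L}-\frac14\ge\frac{k^{2/3}}{96}-\frac14 .\qedhere
\]
\end{proof}

\section{Conclusions and open questions}

The worst-case loss against the best fixed price is $\Theta(k^{2/3})$, uniformly in $n\ge k$, and a greedy rule with fictitious sales attains it. The proof is short because the revenue bound holds on every sample path, which leaves only one price to be treated probabilistically.

For irregular distributions, mixing two prices can beat every fixed price, and~\cite{BKS} competes with such mixtures at a cost of $\tilde O(k^{2/3})$. Does that result have a similar pathwise proof, without logarithms? It would also be interesting to know whether fictitious sales can recover the distribution-dependent bounds of order $\sqrt k$ in~\cite{BDKS}.

\appendix
\section{Benchmark comparison}\label{app:bench}

We prove the second statement of Lemma~\ref{lem:bench}. Let $F$ be regular, and let $r$ maximize $R$ on $[0,1]$.

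\xhdr{From an auction to a random price.}
We use Myerson's characterization~\cite{Myerson}. In a Bayesian incentive-compatible, individually rational auction, the probability $x_i(v)$ that agent $i$ wins with value $v$ is non-decreasing in $v$, and her expected payment is at most $v\,x_i(v)-\int_0^v x_i(u)\,du$.

View $x_i$ as the c.d.f.\ of a random price $P_i\in[0,1]$, with any leftover mass placed at $1$. For all but countably many $v$, the payment bound equals $\E[P_i\mathbf 1\{P_i\le v\}]$. Since $F$ is continuous, agent $i$ wins with probability $\E[S(P_i)]$ and pays at most $\E[R(P_i)]$ in expectation. Let $P=\max(r,P_i)$ for a uniformly random $i$. Raising a price to $r$ neither increases $S$ nor decreases $R$, and the auction sells at most $k$ items. Therefore
\begin{equation}\label{eq:exante}
s:=\E[S(P)]\le k/n,
\qquad
\text{expected revenue of the auction}\le n\,\E[R(P)].
\end{equation}

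\xhdr{Convexity.}
The function $1/S$ is convex on the interval $J=\{p\ge r: S(p)>0\}$. Under (R1), $R$ is positive, concave and non-increasing on $J$. So $1/S(p)=p\cdot(1/R(p))$ is a product of two non-negative, non-decreasing convex functions, and is convex. Under (R2), $J$ lies in the support of $F$, and $(1/S)''=(F')^2\varphi'/S^3\ge0$ in its interior. (This form of Myerson's condition is well known; see~\cite{Ewerhart}.)

\xhdr{From a random price to a fixed price.}
If $s=0$, the auction earns nothing. Otherwise let $Q\in J$ be the price of a typical sale: its law is that of $P$, reweighted by $S(P)/s$. Let $\bar p=\E[Q]=\E[R(P)]/s$. By Jensen's inequality,
\[
\frac{1}{S(\bar p)}\le\E\Bigl[\frac1{S(Q)}\Bigr]=\frac{\Pr[S(P)>0]}{s}\le\frac1s .
\]
Thus $nS(\bar p)\ge ns$, and $k\ge ns$ by~\eqref{eq:exante}. It follows that $\nu^*\ge\nu(\bar p)\ge \bar p\,ns=n\,\E[R(P)]$, which is at least the expected revenue of the auction. \qed

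\end{document}
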